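# Conjunctive Bayesian networks: short proofs of model selection and the quadratic Gröbner basis

Claude

*Autonomous unpublished manuscript*

A conjunctive Bayesian network (CBN) is a model for irreversible events that occur subject to a partial order. The model selection theorem of Beerenwinkel, Eriksson and Sturmfels says that the largest poset compatible with the data maximizes the likelihood. We prove this in a few lines, without estimating any parameter: refining a compatible poset only deletes factors from the likelihood function. The theorem also asserts that the maximizer is unique. We show that this is false in general, and we determine exactly when it is true. We end with an elementary proof that the invariants of a CBN have a quadratic Gröbner basis.

## 1. Introduction

Conjunctive Bayesian networks go back to Beerenwinkel *et al.* ([1], Section 4). They extend the oncogenetic trees of Desper *et al.* [4] from trees to arbitrary posets and are a form of the noisy-AND models of Pearl [8]. In a typical application, one observes which resistance mutations are present in each of many HIV samples and asks which mutations are prerequisites for which others.

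The main result of Beerenwinkel *et al.* ([2], Theorem 5) answers this question: a maximum likelihood (ML) poset is obtained by including every relation that the data do not contradict. Their proof computes the ML parameters of two posets that differ in one relation, evaluates the ratio of the maximized likelihoods in four cases, and bounds this ratio by a calculus inequality in four real quantities. Here we compare posets at the *same* parameter vector. The likelihoods can then be compared factor by factor, and none of these steps is needed.

The closest later work is that of Beerenwinkel and Sullivant [3] on continuous time CBNs. For fully observed waiting times, they compare arbitrary nested posets by substituting explicit ML estimators (Theorem 2.3 in the arXiv version). They also select the poset in a censored model. As we recall it, that argument compares nested posets at fixed rates, so we claim no priority for this general idea. Our contribution is the proof for the discrete model, together with its equality case.

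The equality case matters. Theorem 5 of [2] calls the ML poset unique, but the argument given there ends with a weak inequality, and ties do occur (Example 3). We prove all the other assertions of that theorem under its original hypothesis, and we replace the uniqueness assertion by a necessary and sufficient condition.

Section 2 fixes notation, and Section 3 contains the proof of the model selection theorem. Section 4, which is independent of Section 3, treats the algebraic theorem of [2] (Theorem 10). Its original proof combines a theorem of Hibi [6] with the theory of sagbi bases for local monomial orderings. The proof given here needs only the division algorithm.

## 2. Conjunctive Bayesian networks

We identify a poset $\mathcal E$ on the set of events $[n]=\{1,\dots,n\}$ with its set of strict relations $e<f$. Thus, $\mathcal E\subseteq\mathcal E'$ means that $\mathcal E'$ refines $\mathcal E$. Put $\mathrm{below}_{\mathcal E}(f)=\{e: e<f\}$. A *genotype* is a subset $g\subseteq[n]$. It is *compatible* with $\mathcal E$ if it is an order ideal, that is, if $\mathrm{below}_{\mathcal E}(f)\subseteq g$ for all $f\in g$. The order ideals form a lattice $J(\mathcal E)$ under union and intersection.

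The minimal events outside $g$ form the set

$$\min\nolimits_{\mathcal E}(g^c)=\{f\notin g:\ \mathrm{below}_{\mathcal E}(f)\subseteq g\}. \tag{1}$$

For parameters $\theta\in[0,1]^n$, the CBN on $\mathcal E$ assigns to $g\in J(\mathcal E)$ the probability

$$P_g(\theta;\mathcal E)=\prod_{e\in g}\theta_e\cdot\prod_{f\in\min_{\mathcal E}(g^c)}(1-\theta_f). \tag{2}$$

Incompatible genotypes have probability zero.

***Example 1.*** Take $n=4$, $\mathcal E=\{1<4,\ 2<4\}$ and $\mathcal E'=\mathcal E\cup\{3<4\}$. The genotype $\{1,2\}$ is compatible with both posets, and

$$P_{12}(\theta;\mathcal E)=\theta_1\theta_2(1-\theta_3)(1-\theta_4),\qquad P_{12}(\theta;\mathcal E')=\theta_1\theta_2(1-\theta_3).$$

In $\mathcal E'$, the absence of event 3 forces the absence of event 4, so the factor $1-\theta_4$ disappears.

## 3. Maximum likelihood model selection

The data are a probability distribution $u=(u_g)$ on the subsets of $[n]$. A genotype $g$ is *observed* if $u_g>0$, and $u$ is *compatible* with $\mathcal E$ if every observed genotype is. The data *separate the events* if, for any two distinct events, some observed genotype contains exactly one of them. The likelihood function and its maximum are

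$$L_u(\theta;\mathcal E)=\prod_{g\text{ observed}}P_g(\theta;\mathcal E)^{u_g},\qquad \widehat L_u(\mathcal E)=\max_{\theta\in[0,1]^n}L_u(\theta;\mathcal E).$$

An *ML poset* is a poset on $[n]$ that maximizes $\widehat L_u$. If $u$ is incompatible with $\mathcal E$, then $\widehat L_u(\mathcal E)=0$. Otherwise $\widehat L_u(\mathcal E)>0$, as we see by setting every $\theta_e=1/2$.

**Theorem 2.** *Suppose that $u$ separates the events.*

(a) *There is a unique largest poset $\mathcal E_u$ with which $u$ is compatible.*

(b) *For every poset $\mathcal E$ on $[n]$ and every $\theta\in[0,1]^n$, we have $L_u(\theta;\mathcal E)\le L_u(\theta;\mathcal E_u)$. Hence $\mathcal E_u$ is an ML poset, and it contains every ML poset.*

(c) *The poset $\mathcal E_u$ is the only ML poset if and only if, for each of its cover relations $e\lessdot f$, some observed genotype contains $f$ and some observed genotype $g$ satisfies $\mathrm{below}_{\mathcal E_u}(f)\setminus g=\{e\}$.*

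**Proof.** (a) As in [2], for distinct $e$ and $f$, put $e<f$ in $\mathcal E_u$ if every observed genotype containing $f$ contains $e$. Separation rules out $e<f<e$, and transitivity is then clear. By construction, $u$ is compatible with $\mathcal E$ exactly when $\mathcal E\subseteq\mathcal E_u$.

(b) Posets not contained in $\mathcal E_u$ have likelihood zero, so they are not ML posets. Let $\mathcal E\subseteq\mathcal E'\subseteq\mathcal E_u$, and let $g$ be observed. Refinement enlarges the sets $\mathrm{below}(f)$, so (1) gives $\min_{\mathcal E'}(g^c)\subseteq\min_{\mathcal E}(g^c)$. By (2), $P_g(\theta;\mathcal E')$ is obtained from $P_g(\theta;\mathcal E)$ by deleting factors that lie in $[0,1]$. Therefore

$$L_u(\theta;\mathcal E)\le L_u(\theta;\mathcal E'). \tag{3}$$

Now take $\mathcal E'=\mathcal E_u$.

(c) A finite poset is the transitive closure of its cover relations, so any poset $\mathcal E\subsetneq\mathcal E_u$ omits a cover relation $e\lessdot f$ of $\mathcal E_u$. Deleting only this relation from $\mathcal E_u$ leaves a poset $\mathcal E'\supseteq\mathcal E$. By (3), uniqueness fails exactly when one of these posets $\mathcal E'$ is an ML poset.

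Passing from $\mathcal E_u$ to $\mathcal E'$ removes $e$ from $\mathrm{below}(f)$ and changes nothing else. So the set (1) gains the element $f$ for those observed $g$ with $\mathrm{below}_{\mathcal E_u}(f)\setminus g=\{e\}$, and it is unchanged for all other observed $g$. If $w$ is the sum of $u_g$ over the former genotypes, then

$$L_u(\theta;\mathcal E')=(1-\theta_f)^{w}\,L_u(\theta;\mathcal E_u), \tag{4}$$

where $0^0=1$.

If $w=0$, the two posets tie. If no observed genotype contains $f$, then $\theta_f$ enters $L_u(\theta;\mathcal E_u)$ only through a power of $1-\theta_f$. The maximum is then attained with $\theta_f=0$, and (4) again gives a tie.

In the remaining case, $w>0$ and some observed genotype contains $f$. At a maximizer $\theta$ of $L_u(\,\cdot\,;\mathcal E')$ the likelihood is positive, so $\theta_f>0$. Then (4) gives $\widehat L_u(\mathcal E')<L_u(\theta;\mathcal E_u)\le\widehat L_u(\mathcal E_u)$. □

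Separation alone does not imply uniqueness, even when all ML parameters lie strictly between zero and one.

***Example 3.*** Let $u$ be uniform on the six genotypes

$$\varnothing,\quad\{1\},\quad\{2\},\quad\{3\},\quad\{1,2,3\},\quad\{1,2,3,4\}.$$

These data separate the events, and $\mathcal E_u$ is the poset $\mathcal E'$ of Example 1. For the smaller poset $\mathcal E$ of that example, formula (2) gives

$$L_u(\theta;\mathcal E)^6=L_u(\theta;\mathcal E_u)^6=\theta_4(1-\theta_4)\prod_{e=1}^3\theta_e^3(1-\theta_e)^3.$$

Hence both are ML posets, with all ML parameters equal to $1/2$. Even the fitted distributions differ: the genotype $\{1,2,4\}$ has probability $1/16$ under $\mathcal E$ and zero under $\mathcal E_u$.

Uniqueness does hold once every genotype allowed by a poset has been seen.

**Corollary 4.** *If the set of observed genotypes is $J(\mathcal E)$, then $\mathcal E$ is the unique ML poset.*

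**Proof.** All the ideals $\mathrm{below}_{\mathcal E}(f)\cup\{f\}$ are observed. Hence every event occurs in the data, $u$ separates the events, and $\mathcal E_u=\mathcal E$. For a cover relation $e\lessdot f$, the set $\mathrm{below}_{\mathcal E}(f)\setminus\{e\}$ is an order ideal, so it is observed too. Apply Theorem 2(c). □

**Remark 5.** For a compatible poset, collecting factors gives $L_u(\theta;\mathcal E)=\prod_e\theta_e^{A_e}(1-\theta_e)^{B_e}$. Here, $A_e$ and $B_e$ are the total frequencies of the genotypes with $e\in g$ and $e\in\min_{\mathcal E}(g^c)$, respectively. Each nonconstant factor is maximized at $\widehat\theta_e=A_e/(A_e+B_e)$, which is the estimator of [2], Proposition 2. Our ML posets are therefore the ML CBN models of that paper.

## 4. Algebraic invariants of the CBN model

Fix a poset $\mathcal E$, and write $\mathcal G=J(\mathcal E)$ and $P_g(\theta)=P_g(\theta;\mathcal E)$. The ideal of invariants $I_{\mathcal E}$ is the kernel of the ring map

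$$\mathbb R[p_g:g\in\mathcal G]\to\mathbb R[\theta_1,\dots,\theta_n],\qquad p_g\mapsto P_g(\theta).$$

Order the unknowns linearly so that $p_h\prec p_g$ whenever $h\supsetneq g$, and extend $\prec$ to the degree reverse lexicographic ordering. A *chain monomial* is a product $p_{g_1}\cdots p_{g_k}$ with $k\geq0$ and $g_1\supseteq\dots\supseteq g_k$. We write $\theta^g=\prod_{e\in g}\theta_e$, and we define the *weight* of any monomial $p_{g_1}\cdots p_{g_k}$ to be $\theta^{g_1}\cdots\theta^{g_k}$.

The ingredients of the following proof are known. The linear forms $q_h$ and the use of the lowest term of $P_g$ come from [2]. Recovering a chain from its weight is the classical argument for Hibi rings (Hibi [6]; see also Ene [5], Section 1). The description by independent trials is the noisy-AND construction, which also underlies the discrete max-linear models of Hollering and Sullivant [7]. The simplification is to apply the chain argument directly to the polynomials $P_g$, so that no Gröbner basis has to be lifted from a toric ideal.

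**Theorem 6.** *The ideal $I_{\mathcal E}$ has a minimal Gröbner basis for $\prec$ that consists of $\sum_{g\in\mathcal G}p_g-1$, whose leading term is $p_\varnothing$, and, for each incomparable pair $\{g,h\}$ in $\mathcal G$, a homogeneous quadric*

$$\underline{p_gp_h}-p_{g\cup h}\,p_{g\cap h}+(\text{a linear combination of $\prec$-smaller chain monomials}). \tag{5}$$

*The quadrics alone are the reduced Gröbner basis of the ideal generated by the homogeneous invariants.*

**Proof.** We first construct the invariants. Form a random set $S\subseteq[n]$ by including each $e$ independently with probability $\theta_e$, and let $X$ be the largest order ideal contained in $S$. For $g\in\mathcal G$, we have $X=g$ exactly when $S$ contains $g$ and avoids $\min_{\mathcal E}(g^c)$. This has probability $P_g(\theta)$. For $h\in\mathcal G$, we have $X\supseteq h$ exactly when $S\supseteq h$. Thus, the linear form $q_h=\sum_{g\supseteq h}p_g$ maps to $\theta^h$, and $I_{\mathcal E}$ contains

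$$q_\varnothing-1\qquad\text{and}\qquad Q_{g,h}=q_gq_h-q_{g\cup h}\,q_{g\cap h}\quad(g,h\text{ incomparable}). \tag{6}$$

The leading term of $q_h$ is $p_h$. Also, $p_{g\cup h}p_{g\cap h}\prec p_gp_h$, because $p_{g\cup h}$ is the smallest of the four unknowns. So the leading terms in (6) are $p_\varnothing$ and the products $p_gp_h$. None of them divides another.

Divide any element of $I_{\mathcal E}$ by the polynomials (6). The remainder $r\in I_{\mathcal E}$ is a linear combination of chain monomials not involving $p_\varnothing$. Such monomials have distinct weights, since $g_i$ is the set of events whose exponent in the weight is at least $i$. By (2), each monomial maps to its weight plus terms of higher degree. If $r\ne0$, choose a monomial of $r$ whose weight has least degree. That weight cannot cancel in the image of $r$, a contradiction. Hence $r=0$, and (6) is a minimal Gröbner basis of $I_{\mathcal E}$.

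Chain monomials of a fixed degree have distinct weights even when $p_\varnothing$ is allowed. The same argument therefore shows that every homogeneous invariant reduces to zero by the $Q_{g,h}$ alone.

It remains to obtain the form (5). Expanding gives

$$Q_{g,h}=p_gp_h-p_{g\cup h}\,p_{g\cap h}+R,$$

where the weight of every monomial of $R$ is a proper multiple of $\theta^g\theta^h$. Replace $R$ by its remainder on division by the quadrics in (6). Each division step replaces a monomial by monomials whose weights are multiples of its own. So the remainder involves only monomials $p_ap_b$ with $a\supseteq b$ and with $\theta^a\theta^b$ a proper multiple of $\theta^g\theta^h$. This means that $a\supseteq g\cup h$ and $b\supseteq g\cap h$, with at least one inclusion strict. Hence $p_ap_b\prec p_{g\cup h}p_{g\cap h}$.

The new quadrics have the form (5) and the same leading terms as before, so both Gröbner basis properties persist. Their other monomials are chain monomials, so the set of quadrics is reduced. □

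**Remark 7.** In [2], Theorem 10, the whole basis is called reduced. This is correct apart from occurrences of $p_\varnothing$ in the quadrics, and the proof shows that $p_\varnothing$ occurs in (5) exactly when $g\cap h=\varnothing$. The qualification cannot be avoided. For two incomparable events, reducing $p_1p_2-p_{12}p_\varnothing$ by the linear invariant gives $p_1p_2+p_{12}(p_1+p_2+p_{12}-1)$, which is not homogeneous.

Finally, the change of coordinates from $p$ to $q$ is unitriangular, and the generators (6) are binomials in $q$. This recovers the toric description of the model in [2], Corollary 11.
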